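# Spontaneous Handedness of a Bose-Einstein Condensate of Photons in a Dye-Filled Microcavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the polarization of a Bose-Einstein condensate of photons (phBEC) analytically, within the standard model of a pumped dye with rotational diffusion. Experiments have concluded that the pump induces the symmetry breaking. We show that this holds for the axis of the polarization, but not for its handedness. The linear polarization of a stable stationary condensate cannot exceed the anisotropy of the pump flux divided by the cavity loss rate. A larger condensate must be elliptical, with a handedness that the pump does not select. We locate the onset of ellipticity within a factor of 3/2 for every diffusion constant, saturation and number of modes, and the upper bound is optimal. A circular pump allows only circular condensates, whereas a perfectly linear pump never produces a second threshold.

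---

*Introduction* — An ordered phase can owe its orientation to an external field or to chance. The two cases are told apart by repeating the experiment, since only spontaneous order changes from one realization to the next.

For a vector order parameter both can occur together, because a field may fix some components and leave others free. Light is a convenient example, as its polarization has both an axis and a handedness. Bistability of the handedness is known in lasers [1], and its spontaneous selection has been observed in polariton condensates [2].

For the phBEC [3], the evidence has pointed to induced order. Moodie *et al.* [4] introduced rate equations that include the rotation of the dye molecules, and solved them numerically with zero coherence between the two linear polarizations. Greveling *et al.* [5] found that the condensate follows a linearly polarized pump in every shot, and concluded that the symmetry breaking is induced. Enns *et al.* [6] extended the measurements to arbitrary pump polarization. They reported a second threshold for the orthogonal polarization and an unpolarized condensate under circular pumping. They also argued that linear dipoles are not expected to emit circular light.

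The idea of a spontaneous handedness in a phBEC is due to Fleurov and Kuklov [7]. They obtained circular and elliptical phases in an equilibrium Landau theory, from a dispersive quartic interaction with frozen dipoles. That theory does not treat polarized pumping of the dye, cavity loss or rotational diffusion. It therefore leaves open whether the pumped system breaks any polarization symmetry spontaneously, and for which pumps.

In this letter, we answer this question for the stationary states of the model of Ref. [4], without adding an interaction or expanding in the intensity. We reduce the angular diffusion problem to an exact balance law and prove bounds on its coefficients. The behavior seen in Ref. [5] turns out to be one region of a phase diagram. In the other region, gain saturation alone breaks the mirror symmetry.

*Setup* — The cavity is isotropic and contains $3M$ molecules. A molecule has a dipole direction $\mathbf d=(x,y,z)$, with $z$ along the cavity axis, and is excited with probability $f(\mathbf d,t)$. We write $\langle\cdot\rangle$ for the average over the unit sphere, $\mathbf d_\perp=(x,y)^T$ and $\xi=x^2+y^2$. For a $2\times2$ matrix $X$ we write $X(\mathbf d)=\mathbf d_\perp^TX\mathbf d_\perp$. The light couples to the dye through the real symmetric matrix

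$$F=3\langle f\,\mathbf d_\perp\mathbf d_\perp^T\rangle .$$

There are finitely many transverse modes $m=0,1,\dots$, with loss rate $\kappa>0$. Mode $m$ has a coherency matrix $N_m$ and absorption and emission coefficients $A_m,B_m>0$. With $W_m=A_m+B_m$ and $f_m=(A_m+\kappa/M)/W_m$, the equations of Ref. [4] read

$$\dot N_m=\tfrac12MW_m\{F-f_m,N_m\}+MB_mF, \tag{1}$$

$$\partial_tf=D\nabla^2f-[\gamma+J(\mathbf d)]f+K(\mathbf d), \tag{2}$$

where

$$J=P+\sum_m(W_m\operatorname{Re}N_m+B_m),\qquad K=P+\sum_mA_m\operatorname{Re}N_m .$$

Here $D>0$ is the rotational diffusion constant and $\gamma>0$ the rate of decay outside the cavity modes. The ground mode has the lowest threshold: $f_c\equiv f_0<1$, and $f_c<f_m$ for $m\ge1$.

The pump field lies in the mirror plane. It enters through a real matrix $P\neq0$ with eigenvalues $P_\pm\propto1\pm\Pi$, where $\Pi$ is its degree of linear polarization. The helicity of the pump does not appear, so circular and unpolarized pumps both have $\Pi=0$.

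Equation (1) describes an ensemble average. To see what it implies for one shot, note that the Stokes operators of the ground mode obey $\hat S_1^2+\hat S_2^2+\hat S_3^2=\hat S_0(\hat S_0+2)$. The dye senses only $S_0$, $S_1$ and $S_2$. If these have sharp macroscopic values, then $S_3^2$ is fixed as well, even when $S_3$ averages to zero. This is a form of hidden polarization [8].

We therefore use the usual classical description of a condensate. We set $N_0=\mathbf E\mathbf E^\dagger$ and drop spontaneous emission into this one mode, that is, the separate $B_0$ terms in Eq. (1) and in $J$. This gives

$$\dot{\mathbf E}=\tfrac12MW_0(F-f_c)\mathbf E . \tag{3}$$

The thermal cloud, $m\geq1$, still obeys Eq. (1). We make no further approximation.

The matrix $Q=\operatorname{Re}\mathbf E\mathbf E^\dagger$ obeys the closed equation $\dot Q=\frac12MW_0\{F-f_c,Q\}$. In terms of its eigenvalues $n_+\ge n_-$,

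$$S_0=n_++n_-,\qquad \sqrt{S_1^2+S_2^2}=n_+-n_-,\qquad S_3=\pm2\sqrt{n_+n_-}. \tag{4}$$

Because $F$ is real, $\mathbf E\to\mathbf E^*$ is a symmetry for every pump, and $S_3=2\operatorname{Im}E_x^*E_y$ obeys

$$\dot S_3=\tfrac12MW_0\operatorname{tr}(F-f_c)\,S_3 .$$

The sign of $S_3$ is thus conserved. It is set by the seed from which the condensate grows. What remains is to find when its magnitude is macroscopic.

*Calculation* — In a stationary state $(F-f_c)\mathbf E=0$, and for $m\ge1$ we have $N_m=B_mF/[W_m(f_m-F)]$. We can therefore choose axes in which $F$, $Q$ and all cloud matrices are diagonal. Define

$$V=\gamma+J(\mathbf d),\qquad H=-D\nabla^2+V,\qquad R=H^{-1}.$$

Then $f=R\,K(\mathbf d)$, and the maximum principle gives $0<f<1$.

These axes also diagonalize the pump. Let a tilde denote the reflection $y\to-y$. Equation (2) gives

$$\tilde H(f-\tilde f)=4P_{xy}\,xy\,(1-f).$$

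Since $f$ is invariant under $(x,y)\to(-x,-y)$, the difference $f-\tilde f$ vanishes where $xy=0$. By the maximum principle it has the sign of $P_{xy}xy$, so $F_{xy}$ has the sign of $P_{xy}$. Hence $P_{xy}=0$. From here on, a single index $i=x,y$ labels diagonal entries, and $n_i=Q_{ii}$.

Let $g_{ij}=3\langle d_i^2R\,d_j^2\rangle>0$, and let $g$ be the positive definite $2\times2$ block with $i,j\in\{x,y\}$. Then $F_i=\sum_jg_{ij}K_j$. We define two loss factors $T_x,T_y$ by

$$\sigma=T_xx^2+T_yy^2-1,\qquad v=R\sigma,\qquad\langle x^2v\rangle=\langle y^2v\rangle=0 . \tag{5}$$

As $RV=1$, these conditions say that $\sum_jg_{ij}(J_j+\gamma T_j)=1$. This fixes the row sums of $g^{-1}$, so that

$$g^{-1}=\operatorname{diag}(J_i+\gamma T_i)+c\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad c=\frac{g_{xy}}{\det g}>0 . \tag{6}$$

Let $\mathcal N_i$ be the total number of photons polarized along $i$. Summing the stationary photon equations gives $K_i-J_iF_i=P_i(1-F_i)-\kappa\mathcal N_i/M$. Inserting Eq. (6) yields the exact balance law

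$$MP_i(1-F_i)=\kappa\mathcal N_i+M\gamma T_iF_i+Mc\,(F_i-F_j),\qquad j\ne i . \tag{7}$$

The absorbed pump flux leaves through the mirrors, is lost by molecular decay, or passes to the other polarization.

The loss factors depend on the full saturated state. Nevertheless, for $J_x\ge J_y\geq0$ and all $D,\gamma>0$,

$$1\le T_y\le T_x,\qquad T_x+T_y\le3,\qquad T_x-T_y\le\frac{J_x-J_y}{\gamma+J_y}. \tag{8}$$

In particular $T_y\le3/2$. Both factors tend to $3/2$ as $D\to\infty$ at bounded $J$. These statements are proved in the supplementary information.

*Results* — We introduce the pump fluxes, the decay flux and the saturated cloud population per polarization,

$$\Phi_\pm=M(1-f_c)P_\pm,\qquad\Phi_0=M\gamma f_c,\qquad N_c=\sum_{m\ge1}\frac{B_mf_c}{W_m(f_m-f_c)},$$

and put $\Phi=\Phi_++\Phi_-$.

We call a stationary state *admissible* if neither polarization has net gain, $F_i\le f_c$. Every other stationary state is unstable. Indeed, if $F_y>f_c$, then $E_y=0$ and we may take $E_x$ real. An imaginary $\delta E_y$ leaves $Q$ unchanged to first order and grows exponentially by Eq. (3).

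**Theorem.** *For all parameters an admissible state exists, and it has $\mathbf E\neq0$ if $\Phi>2\kappa N_c+3\Phi_0$. Every admissible condensate has its major axis along that of the pump and satisfies*

$$\kappa\sqrt{S_1^2+S_2^2}\le\Pi\,\Phi, \tag{9}$$

$$\big[\Phi_--\kappa N_c-\tfrac32\Phi_0\big]_+\le\kappa n_-\le\big[\Phi_--\kappa N_c-\Phi_0\big]_+ , \tag{10}$$

*where $[a]_+=\max(a,0)$.*

*Proof.* Existence is shown in the supplementary information. For an admissible state with $\mathbf E=0$, summing Eq. (7) over $i$ and using Eq. (8) gives $\Phi\le2\kappa N_c+3\Phi_0$.

For $\mathbf E\neq0$, label the axes so that $n_x\ge n_y$, and write $\Phi_i=M(1-f_c)P_i$. Then $F_x=f_c\ge F_y$, and Eq. (7) gives

$$\Phi_x\ge\kappa(n_x+N_c)+\Phi_0T_x,\qquad\Phi_y\le\kappa(n_y+N_c)+\Phi_0T_y . \tag{11}$$

Both are equalities if $n_y>0$, since then $F_y=f_c$. Subtracting them,

$$\Phi_x-\Phi_y\ge\kappa(n_x-n_y)+\Phi_0(T_x-T_y). \tag{12}$$

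Suppose that $J_x<J_y$. Each mode has at least as many photons along $x$ as along $y$, so $0<J_y-J_x\le P_y-P_x$. Also $J_x\geq P_x$, and $\Phi_x>\Phi_0$ by Eq. (11). Equation (8) with the axes exchanged then gives

$$\Phi_0(T_y-T_x)\le\Phi_0\frac{P_y-P_x}{P_x}=\frac{\Phi_0}{\Phi_x}(\Phi_y-\Phi_x)<\Phi_y-\Phi_x,$$

which contradicts Eq. (12).

Hence $J_x\ge J_y$ and $T_x\ge T_y$. Equation (12) now shows that $x$ is a major axis of the pump, and proves Eq. (9). Equation (10) follows from the second relation in Eq. (11), its equality case, and $1\le T_y\le3/2$. ∎

Together with Eq. (4), the theorem gives the following phase diagram.

| Pump | Admissible condensates | Symmetry breaking |
|---|---|---|
| $(1-\Pi)\Phi\le2\kappa N_c+2\Phi_0$ | Linear, along the pump | Induced |
| $(1-\Pi)\Phi>2\kappa N_c+3\Phi_0$ | Elliptical, in mirror pairs | Handedness spontaneous |
| $\Pi=0$, any power | Circular, $S_3=\pm S_0$ | Handedness spontaneous |

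A perfectly linear pump lies in the first row at every power, in agreement with the observation of Ref. [5]. Every other pump reaches the second row at finite power, where all linearly polarized stationary states are unstable.

The two boundaries differ by at most a factor of $3/2$, and the upper one cannot be lowered. As $D\to\infty$ we have $T_i\to3/2$, so Eq. (11) excludes elliptical states at any fixed pump below that boundary. In the same limit, Eq. (9) becomes an equality for elliptical states.

Admissibility is necessary for stability. In the supplementary information we also prove that the states with $n_->0$ are linearly stable in three cases, with the remaining parameters fixed:

1. $\Phi_-$ is sufficiently large.
2. $D$ is sufficiently large.
3. The pump is circular, the condensate is sufficiently small, and the cloud is omitted.

Outside these cases we have not excluded self-pulsing. The handedness would remain conserved during such pulsing.

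The two mirror states occur equally often for an unbiased seed. The shot average of $S_3$ is then zero, consistent with the value reported in Ref. [6]. The handedness instead shows up in the correlation of the two circular intensities,

$$\frac{\overline{I_{\rm LHC}I_{\rm RHC}}}{\overline{I_{\rm LHC}}\;\overline{I_{\rm RHC}}}=1-\frac{S_3^2}{S_0^2}\le\left(\frac{\Pi\Phi}{\kappa S_0}\right)^2 .$$

For a circular pump this ratio vanishes. Two equal linear condensates with a uniformly random relative phase would give $1/2$.

The absence of a second condensate for $\Pi=1$ does not rely on the classical limit. The derivation of Eq. (7) also holds when the ground mode obeys Eq. (1), in which case $F_x<f_c$. For $P_y=0$ it gives $c(F_x-F_y)\ge\gamma F_y$. The minority population of the ground mode therefore satisfies

$$n_y=\frac{B_0F_y}{W_0(f_c-F_y)}\le\frac c\gamma\le\frac34+\frac{15D}{2\gamma}+\frac{2(J_x+J_y)}{7\gamma}, \tag{13}$$

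where the last step is proved in the supplementary information.

Reference [4] uses $\gamma=0.25$ GHz, $D=0.333$ GHz and $W_m\lesssim20$ kHz. The first two terms then amount to about 11 photons, and each photon in the cavity raises the third by less than $3\times10^{-5}$. Any rise of the minority population, such as that found numerically for small $\kappa$ [4], is subject to this bound. A second condensate holding several percent of a large photon number under linear pumping [6] requires residual pump ellipticity or an effect outside this model.

Finally, the thermal cloud is exactly unpolarized whenever $n_->0$, because then $F=f_c$. In all other stationary states its axes are those of the pump. The model thus cannot produce the fixed $-45^\circ$ cloud polarization of Ref. [5], which supports the attribution of that signal to a separate anisotropy.

*Conclusion* — In the standard model of a dye-filled microcavity, the pump fixes the axis of a stationary phBEC and limits how much linear polarization it can carry. Beyond that limit the condensate is elliptical and chooses its handedness spontaneously. The second threshold of the rate equations is this mirror-symmetry-breaking transition. We have bounded its position for all parameters and shown that it is absent for a perfectly linear pump.

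These are theoretical results for a spatially uniform dye in an isotropic cavity. Noise will eventually reverse the handedness, and birefringence can make it oscillate. We have not calculated these time scales, and a measurement of the circular correlation must resolve them.

## Supplementary

### A. Loss factors

We prove Eq. (8) using the maximum principle [9] and Chebyshev's integral inequality. Take $J_x\ge J_y$, and put $J_z=0$, $\alpha=T_x-1$ and $\beta=T_y-1$. Then $\sigma=\alpha x^2+\beta y^2-z^2$.

**The sum.** Equation (5) gives $0<\langle vHv\rangle=\langle v\sigma\rangle=-\langle v\rangle$ and $\langle\sigma\rangle=\langle Vv\rangle=\gamma\langle v\rangle$. Thus $\langle\sigma\rangle<0$, which is $T_x+T_y<3$.

**A reflection identity.** Let $Hw=\sum_is_id_i^2$, and let a tilde denote the exchange of coordinates $i$ and $j$. Then

$$\tilde H(w-\tilde w)=(d_i^2-d_j^2)\,[\,s_i-s_j-(J_i-J_j)w\,]. \tag{14}$$

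The function $w$ is even in each coordinate, so $w-\tilde w$ vanishes where $d_i^2=d_j^2$. If the bracket is nonnegative everywhere, the maximum principle gives $\langle(d_i^2-d_j^2)w\rangle\ge0$. The inequality is strict if the bracket is positive.

**The lower bound.** Take $w=Ry^2>0$ in Eq. (14). The choice $(i,j)=(y,x)$ gives $g_{yy}>g_{xy}$, and $(i,j)=(z,x)$ gives $g_{yz}\ge g_{xy}$. The condition $\langle y^2v\rangle=0$ reads $\alpha g_{xy}+\beta g_{yy}=g_{yz}$. Since $\alpha\le1-\beta$,

$$\beta(g_{yy}-g_{xy})\ge g_{yz}-g_{xy}\ge0 .$$

Hence $T_y\ge1$.

**The ordering.** We first show that $r=R1$ decreases from the poles to the equator. The rotation generator $\ell_x=z\partial_x-x\partial_z$ commutes with $\nabla^2$, so

$$H\ell_xr=-2J_x\,xz\,r .$$

By parity, $\ell_xr$ vanishes on the boundary of the region $x,z>0$. It is therefore nonpositive inside. The same holds for $\ell_y=z\partial_y-y\partial_z$ on $y,z>0$. Since $\sin\theta\,\partial_\theta=x\ell_x+y\ell_y$, the azimuthal average of $r$ is nonincreasing in $\xi$.

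Next, measure the azimuth $\phi$ from the $y$ axis. Then $J(\mathbf d)=\xi(\bar J-2\epsilon\cos2\phi)$, with $\bar J=(J_x+J_y)/2$ and $\epsilon=(J_x-J_y)/4$. For $w=\sum_kw_k(z)e^{2ik\phi}$ with $w_{-k}=w_k$,

$$(Hw)_k=L_kw_k-\epsilon\xi(w_{k-1}+w_{k+1}),$$

$$L_k=-D\partial_z\xi\partial_z+\xi p_k,\qquad p_k=\frac{4k^2D}{\xi^2}+\frac\gamma\xi+\bar J .$$

All functions are even in $z$, so we work on $0\le z\le1$. Let $G_kh=L_k^{-1}(\xi h)$, and let $\mathcal C$ be the cone of bounded nonnegative functions that are nondecreasing in $\xi=1-z^2$.

The operator $G_k$ preserves $\mathcal C$. For $h\in\mathcal C$, the function $a=G_kh$ is nonnegative and obeys

$$D(\xi a')'=\xi(p_ka-h),$$

where primes denote $\partial_z$. The flux $\xi a'$ vanishes at $z=0$ and $z=1$. Suppose that $a'>0$ on a maximal interval. The flux is positive inside it and zero at both ends, so its derivative must be positive at some point and negative at a later one. This is impossible, because $p_ka-h$ increases with $z$ on that interval.

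In the supremum norm, $\|G_k\|\le1/(\gamma+\bar J)$. As $2\epsilon\le\bar J$, the systems

$$U_k=G_k[\delta_{k0}+\epsilon(U_{k-1}+U_{k+1})],\qquad k\in\mathbb Z,$$

$$\eta_k=G_k[\delta_{k1}+\epsilon(\eta_{k-1}+\eta_{k+1})],\qquad k\ge1,\quad\eta_0=0,$$

are contractions. Iterating from zero shows that all $U_k$ and $\eta_k$ lie in $\mathcal C$. The $U_k$ are the Fourier components of $U=R\xi$.

Now let $w=R(\tau\xi-1)=\tau U-r$, with $\tau>0$ chosen so that $\langle\xi w\rangle=0$. By the above, $w_0$ is nondecreasing in $\xi$. For $k\ge1$ we have $(Hw)_k=0$. Multiplying by $\eta_k$, averaging and summing over $k\geq1$ gives

$$\langle(y^2-x^2)w\rangle=\langle\xi w_1\rangle=\epsilon\langle\xi\eta_1w_0\rangle\ge0 .$$

The last step is Chebyshev's inequality with weight $\xi$: both $\eta_1$ and $w_0$ are nondecreasing, and $\langle\xi w_0\rangle=0$.

Thus $\delta\equiv\langle y^2w\rangle=-\langle x^2w\rangle\ge0$. Comparing $w$ with $v$ gives $g\,(T_x-\tau,T_y-\tau)^T=3\delta\,(1,-1)^T$, and so

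$$T_x-T_y=3\delta\,(1,-1)\,g^{-1}(1,-1)^T\ge0 .$$

**The difference.** We now have $0\le\alpha,\beta\le1$. Hence $|\sigma|\le1$ and $\sigma\le\xi\le V/(\gamma+J_y)$, which gives $v\le1/(\gamma+J_y)$. If the last bound in Eq. (8) failed, the bracket in Eq. (14) would be positive for $w=v$ and $(i,j)=(x,y)$. This contradicts $\langle(x^2-y^2)v\rangle=0$.

**Fast rotation.** Let $\|\cdot\|$ now denote the $L^2$ norm. We have $D\|\nabla v\|^2\le|\langle v\rangle|$. Also, $\langle\xi v\rangle=0$ and the Poincaré inequality give $\|v\|\le\text{const}\,\|\nabla v\|$. Hence $\|v\|=O(1/D)$.

At bounded $J$, the function $D\nabla^2v=Vv-\sigma$ is then bounded in $L^2$, and the Sobolev inequality gives $\max|v|=O(1/D)$. Averaging $Hv=\sigma$ against $1$ and $x^2-y^2$ gives

$$T_x+T_y=3+3\gamma\langle v\rangle,\qquad T_x-T_y=\tfrac{15}2\langle(x^2-y^2)Vv\rangle .$$

Both loss factors therefore tend to $3/2$.

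### B. Transfer rate

Let $w$ be any function with $3\langle d_i^2w\rangle=b_i$ for $i=x,y$. Put $k=g^{-1}b$ and $q=k_xx^2+k_yy^2$. Then $b^Tg^{-1}b=3\langle qw\rangle=3\langle qRq\rangle$, and the Cauchy-Schwarz inequality gives $b^Tg^{-1}b\le3\langle wHw\rangle$.

Choose $w=\frac52(x^2-y^2)$, for which $b=(1,-1)^T$. Using $\langle(x^2-y^2)^2\rangle=4/15$ and $\langle x^2(x^2-y^2)^2\rangle=4/35$, Eq. (6) gives

$$J_x+J_y+\gamma(T_x+T_y)+4c\le5(\gamma+6D)+\tfrac{15}7(J_x+J_y).$$

With $T_x+T_y\ge2$, this proves the last step of Eq. (13).

### C. Existence

For $s\in[0,f_c+L]^2$, set $F_i=\min(s_i,f_c)$ and $n_i=[s_i-f_c]_+$. Give the cloud its stationary populations at these values of $F_i$. This defines $J$, $K$, $T_i$ and $c$ as continuous functions of $s$.

Consider the left side of Eq. (7) minus its right side. At $s_i=0$ it equals $MP_i+McF_j\ge0$. At $s_i=f_c+L$ it is at most $\Phi_i-\kappa L$, which is negative for large $L$. By the Poincaré-Miranda theorem, both balance equations hold at some $s$.

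At this point $F_i=\sum_jg_{ij}K_j$, so $f=R\,K(\mathbf d)$ has the assumed moments $F_i$. Together with $\mathbf E=(\sqrt{n_x},\pm i\sqrt{n_y})^T$, it forms an admissible stationary state.

### D. Stability

For $n_->0$, the matrix $Q$ determines $\mathbf E$ up to its global phase and conserved handedness. The imaginary parts of the cloud matrices decouple and decay. It thus suffices to linearize in $Q$, $f$ and $\operatorname{Re}N_m$. The linearization is a bounded perturbation of a diffusion operator, so we need only exclude eigenvalues with $\operatorname{Re}\lambda\ge0$.

In the stationary state $F=f_c$, and Eq. (6) gives $f=f_c+\gamma f_cv$. Define

$$u=f-A_0/W_0=u_c+\gamma f_cv,\qquad u_c=\kappa/(MW_0).$$

For the cloud, put $\Gamma_m=MW_m(f_m-f_c)$ and $j_m=W_mN_m+B_m$, which is a scalar here. Eliminating $\delta N_m=Mj_m\delta F/(\lambda+\Gamma_m)$ leaves

$$\lambda\,\delta Q=MW_0\,\mathcal S\,\delta F,\qquad(\lambda+H+C_\lambda)\delta f=-W_0u\,\delta Q(\mathbf d). \tag{15}$$

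The map $\mathcal SX=\frac12\{Q,X\}$ is positive definite, and

$$C_\lambda\delta f=\sum_{m\ge1}j_m\frac{\kappa-\Gamma_m+MW_m\gamma f_cv}{\lambda+\Gamma_m}\,\delta F(\mathbf d).$$

When $u>0$, write $\delta f=uw$, multiply the second equation by $w^*$ and average. The real part is

$$\operatorname{Re}\lambda\Big[\langle u|w|^2\rangle+\frac{\operatorname{tr}(\delta Q^\dagger\mathcal S^{-1}\delta Q)}{3M}\Big]+\mathcal D=0,$$

with $\mathcal D=\operatorname{Re}\langle w^*(H+C_\lambda)(uw)\rangle$. Integration by parts gives

$$\operatorname{Re}\langle w^*H(uw)\rangle=D\langle u|\nabla w|^2\rangle+\tfrac12\langle(Vu+Hu)|w|^2\rangle .$$

Consequently,

$$\mathcal D\ge(u_c-\gamma f_c\max|v|)\langle w^*Hw\rangle+\tfrac12\gamma f_c\langle\sigma|w|^2\rangle+\operatorname{Re}\langle w^*C_\lambda(uw)\rangle . \tag{16}$$

By Eq. (15), $w=0$ forces the whole perturbation to vanish. Stability therefore follows if $u>0$ and $\mathcal D>0$ for all $w\ne0$ and $\operatorname{Re}\lambda\geq0$.

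**Case 1.** We have $|v|\le r\le(-D\nabla^2+\gamma+P_-\xi)^{-1}1$. By the Feynman-Kac formula, the right side decreases pointwise to zero as $P_-\to\infty$. The convergence is uniform by Dini's theorem, so $u>0$ for large $P_-$.

Moreover, $\langle w^*Hw\rangle\ge\|w\|^2/\max r$. The last two terms of Eq. (16) are bounded by a pump-independent multiple of $\|w\|^2$. Hence $\mathcal D>0$ for large $P_-$.

**Case 2.** As $D\to\infty$, $J$ stays bounded by Eq. (11), so $\max|v|\to0$ and $u\to u_c$. For $X=3\langle w\,\mathbf d_\perp\mathbf d_\perp^T\rangle$, the Cauchy-Schwarz inequality gives

$$\langle w^*X(\mathbf d)\rangle=\tfrac13\operatorname{tr}X^\dagger X\le\langle\xi|w|^2\rangle .$$

Also $\operatorname{Re}[(\kappa-\Gamma_m)/(\lambda+\Gamma_m)]\ge-1$ and $V\ge\gamma+\xi\sum_{m\geq1}j_m$. The cloud term is thus compensated by the cloud's own contribution to $H$, and

$$\mathcal D\ge[u_c-o(1)]\big(D\|\nabla w\|^2+\gamma\|w\|^2\big)+\tfrac12\gamma f_c\langle\sigma|w|^2\rangle .$$

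Since $\langle\sigma\rangle=O(1/D)$, the Poincaré inequality bounds the magnitude of the last term by $o(1)\|w\|^2+\text{const}\,\|w\|\|\nabla w\|$. Hence $\mathcal D>0$ for large $D$.

**Case 3.** Here $Q=n$ is a scalar and $C_\lambda=0$. By rotation and reflection symmetry, the second part of Eq. (15) gives $\delta F=\chi(\lambda)\delta Q$, with one scalar $\chi$ for the trace and one for the traceless part. Both are bounded and continuous for $\operatorname{Re}\lambda\ge0$. An eigenvalue in this half-plane would obey $\lambda=MW_0n[\chi(0)+o(1)]$ as $n\to0$. It therefore suffices to show that $\chi(0)<0$ at $n=0$.

For prescribed $n_i$, Eq. (7) holds with $\kappa\mathcal N_i$ replaced by $M(W_0F_i-A_0)n_i$. Differentiating at $n_i=0$, where $T_x=T_y=T$, gives

$$(P_i+\gamma T)\,\delta F_i+c\,(\delta F_i-\delta F_j)=-\kappa\,\delta n_i/M-\gamma f_c\,\delta T_i .$$

In the traceless sector, Eq. (8) gives $\delta T_i/\delta n_i\ge0$. In the trace sector, differentiating $\langle\xi v\rangle=0$ gives

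$$\frac{dT}{dJ}=\frac{\langle\xi Uv\rangle}{\langle\xi U\rangle}\ge0,$$

by Chebyshev's inequality and the monotonicity of $U$ and $v=TU-r$ from Sec. A. Thus $\chi(0)<0$ in both sectors.
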